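# GARSIDE STRUCTURES FROM LINK DIAGRAMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Wirtinger relations of a link diagram define a monoid. We determine all diagrams for which this monoid is Garside, which answers a question of Picantin. In particular, the standard diagram of the $(p,q)$-torus link gives a Garside monoid exactly for $q\ge 2p-3$, and every torus link has some diagram that gives one. For a class of diagrams containing all closed homogeneous braids, we also decide when the monoid embeds in the link group.

Key words: knot and link groups; Wirtinger presentation; Garside monoids; automatic groups.

MSC 2020: 20F36, 20M05, 57K10, 20F10.

## Introduction

Link groups are automatic [8], but the geometric proof does not exhibit the automata. Picantin [13] obtained explicit ones for torus links by constructing Garside monoids for their groups. Other Garside monoids for groups of this kind have since been found by Gobet [9, 10] and Haladjian [11]. Picantin also noticed that the Wirtinger relations of a diagram $D$, written as positive relations, sometimes present a Garside monoid $W_D$. Write $W_{p,q}$ for the monoid of the closure of $(\sigma_1\cdots\sigma_{p-1})^q$. He found that $W_{2,q}$ ($q$ odd), $W_{3,4}$ and $W_{4,6}$ are Garside, whereas $W_{3,2}$, $W_{4,2}$ and $W_{4,3}$ are not. He asked which Wirtinger monoids of torus links are Garside, and which Wirtinger monoids of links embed in a group.

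We answer the first question for all diagrams of all links. A braid word on $p$ strands is *homogeneous* if every generator occurs in it, each with a constant sign. For $p\ge3$ put
$$Z=1\,2\cdots(p-1)\,(p-2)\cdots 2,$$
so that $Z=1\,2$ for $p=3$. Call a braid word *$k$-wound* if every cyclic permutation of its sequence of indices that begins with $1$ contains $Z^k1$ as a subsequence, not necessarily consecutive. For $p=2$ every word is declared $k$-wound.

**Theorem.** *Let $D$ be an oriented link diagram on $S^2$ with at least one crossing. Then $W_D$ is a Garside monoid if and only if*

*(i) $D$ is the closure of a $2$-wound homogeneous braid word, and*

*(ii) the link group has a central element whose linking number with each component is positive.*

Condition (ii) holds for all coherently oriented torus links. We deduce that $W_{p,q}$ is Garside exactly for $q\ge2p-3$, and that every torus link has a diagram with a Garside Wirtinger monoid. The latter strengthens the main result of [13]: the monoid can be given by quadratic relations read off a diagram.

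We answer the second question for a class of diagrams that contains closed homogeneous braids and prime special alternating diagrams. For a closed homogeneous braid, $W_D$ embeds in a group exactly when the word is $1$-wound. The question remains open for arbitrary diagrams, and we obtain no automata for link groups with trivial center.

Our method is a relative version of Adjan's theory of cycle-free presentations [1, 14], with the whole dual graph of $D$ in the role of one relation. We cut the Cayley graph into levels, in the spirit of [2] and of Stallings's fibration theorem for homogeneous braids [16]. Our criterion for lcms parallels that of Dehornoy and Wehrung for interval monoids [7].

Section 1 fixes the vocabulary. Section 2 reduces embeddability and the existence of lcms to properties of the dual graph. The theorem is proved in Section 3 and applied to torus links in Section 4. A combinatorial verification is left to the Appendix.

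## 1. Background on monoids and diagrams

### *Garside monoids*

All our monoids are finitely generated and graded by word length. We say that $g$ *left-divides* $h$, or that $h$ is a *right multiple* of $g$, if $h=gg'$ for some $g'$. A *right lcm* of two elements is a common right multiple that left-divides all the others. A monoid has *conditional right lcms* if any two elements with a common right multiple have a right lcm. The left-hand notions are symmetric.

A cancellative monoid is *Garside* if any two elements have a left and a right lcm, and there is an element $\Delta$ whose left and right divisors coincide and generate the monoid. We use the following facts from [5, 6]. A Garside monoid embeds in its group of fractions, and some positive power of $\Delta$ is central. Moreover, the group is biautomatic, with automata given explicitly by the lattice of divisors of $\Delta$.

### *Diagrams*

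Let $D$ be a connected oriented diagram with at least one crossing. The edges of its projection are *segments*, its faces are *regions*, and its maximal overpassing strands are *arcs*. The dual graph $\Gamma$ has the regions as vertices. Each segment $e$ gives an edge from its *source* $s(e)$, the region on its right, to its *target* $t(e)$, the region on its left. This edge is labelled by the arc containing $e$.

At a crossing, the region between the two incoming segments is the *back*, and the one between the two outgoing segments is the *front*. The other two are the *source* and the *sink* of the crossing. The corresponding face of $\Gamma$ is bounded by the directed paths
$$\text{source}\to\text{back}\to\text{sink},\qquad \text{source}\to\text{front}\to\text{sink}.$$
A *flip* of a directed path replaces one of these subpaths by the other. Equating their labels gives the Wirtinger relation of the crossing.

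**Definition.** The *Wirtinger monoid* $W_D$ is generated by the arcs, subject to these relations. The group with the same presentation is the link group $G$. We denote by $\chi:G\to\mathbb Z$ the homomorphism sending every arc to $1$.

Reversing all orientations replaces $W_D$ by the opposite monoid. So left and right play symmetric roles below, and the choice of convention does not matter.

The Seifert circles cut $S^2$ into *domains*. The *Seifert tree* has the domains as vertices and the circles as edges, directed from right to left. Every region belongs to a domain, and directed paths of $\Gamma$ project to directed paths of this tree. Hence the existence of a directed path from $R$ to $R'$ is a partial order $R\preceq R'$ on regions.

A crossing lies in the domain of its back and front. It joins two different circles, a *lower* one along its source and an *upper* one along its sink. Call the crossing *ascending* if the overpass arrives on the lower circle and leaves on the upper one, and *descending* otherwise. This distinction is just the sign of the crossing.

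**Definition.** The diagram $D$ is *plain* if

(a) crossings in the same domain have the same sign, and

(b) two distinct crossings on a common Seifert circle have different fronts and different backs.

It is *flip-connected* if any two directed paths of $\Gamma$ with the same endpoints are related by flips.

Condition (a) is a form of Cromwell's homogeneity [4]. Closed homogeneous braids are plain. So are prime special alternating diagrams, since a failure of (b) there would give two segments separating the same two regions.

## 2. Wirtinger monoids of plain diagrams

Throughout this section $D$ is plain. We describe $G$ as a tree of trees, and use this to compare positive words.

Let $\Sigma$ be the graph whose vertices are the arcs and the Seifert circles, each segment joining its arc to its circle. Let $B$ be the graph whose vertices are a point $*$ and the domains, each region joining $*$ to its domain. Both graphs are connected. Define $\alpha:\Sigma\to B$ by sending each arc to $*$, each circle to the domain on its right, and each segment $e$ to $s(e)$. Define $\omega$ in the same way, using the domain on the left and $t(e)$.

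**Lemma 2.1.** *Consider a non-backtracking path of positive length in $\Sigma$ that begins and ends at circles. Assume that, at each intermediate circle, the two segments used have the same source. Then the first and last segments have different sources.*

*Proof.* Call *run* a nonempty set consisting of all segments with a given circle and a given source. Form a graph on the runs in which each crossing joins the runs of its two overpassing segments. One of these runs is on the lower circle and one is on the upper circle. The source of the upper run is the front of the crossing if it is ascending, and its back otherwise. By (a) and (b), each run has at most one downward edge.

Whenever the given path goes through an arc, follow the overcrossings of that arc from one segment to the other. This gives a walk of positive length in the graph of runs. The walk does not backtrack, since a crossing has only one overpassing segment on each of its circles. So it first descends and then ascends.

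Suppose that the first and last segments have the same source $R$. Then the two descents from the ends of the walk have the same positive length. Their initial crossings $c,c'$ are distinct, for otherwise the descents would coincide and the walk would backtrack. Both crossings lie in the domain of $R$, so by (a) the region $R$ is the front of both or the back of both. The descents project to geodesics of the Seifert tree with the same endpoints. Hence $c$ and $c'$ have the same lower circle, contrary to (b). ∎

Let $Y$ be obtained by attaching $\Sigma\times[0,1]$ to $B$, by $\alpha$ at $0$ and by $\omega$ at $1$. The arcs give loops at $*$, and the circles give a copy of the Seifert tree. Collapsing that tree leaves the rose on the arcs, with the cone on $\Gamma$ attached by the labelling. The loops of $\Gamma$ are normally generated by its faces, so $\pi_1(Y,*)=G$.

In the universal cover of $Y$, call *levels* the components over $B$, and *sheets* the components over $\Sigma\times\{1/2\}$. Vertices over $*$ or over arcs are *black*, and the others are *white*. Thus the black vertices of levels are the elements of $G$, and those of sheets are the edges of the Cayley graph. Each sheet maps by $\alpha$ to a level below it and by $\omega$ to a level above it. These maps send a Cayley edge to its initial and terminal vertex respectively.

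A *step* is a non-backtracking path black–white–black. A step in a sheet lies over a pair $(e,e')$ of segments of one circle. It is *$\alpha$-degenerate* if $s(e)=s(e')$, and *$\omega$-degenerate* if $t(e)=t(e')$.

**Lemma 2.2.** *Levels and sheets are trees, and they are the vertices and edges of a tree. For a geodesic $\gamma$ in a sheet, the following hold, together with their analogues for $\omega$.*

*(i) If the ends of $\gamma$ are black, let $\delta$ be the geodesic between their $\alpha$-images. Then $\alpha$ maps the non-$\alpha$-degenerate steps of $\gamma$ bijectively and in order to the steps of $\delta$. It maps the black vertices of $\gamma$ onto those of $\delta$.*

*(ii) If $\gamma$ leaves a white vertex by an edge over $e$, then the geodesic between the $\alpha$-images of its ends begins with an edge over $s(e)$. In particular, $\alpha$ is injective on the white vertices of a sheet.*

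*Proof.* Take a non-backtracking path in $\Sigma$. Each $\alpha$-degenerate step maps to an edge followed by its inverse. Delete these from the image. What remains does not backtrack at a domain, by definition, nor at $*$, by Lemma 2.1.

The same lemma shows that a nontrivial cyclically reduced loop has a step that is not $\alpha$-degenerate. So $\alpha$ is $\pi_1$-injective, and by symmetry so is $\omega$. The first assertion is now the standard description of the universal cover of a graph of spaces [15]. Statements (i) and (ii) follow from the first paragraph. ∎

A directed path in a tree is a geodesic. Hence two directed paths of the Cayley graph with the same endpoints cross the same sheets in the same order.

**Lemma 2.3.** *Let $u,v$ be directed paths of the Cayley graph with the same endpoints. Then $u$ can be changed into $v$ by successively replacing the label of a directed path of $\Gamma$ by the label of another with the same endpoints.*

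*Proof.* Let $n$ be the common length. Let $\gamma_j$ be the geodesic from the $j$th edge of $u$ to that of $v$, and $\delta_j$ the geodesic between their $j$th vertices. Thus $\delta_0$ and $\delta_n$ are trivial. By Lemma 2.2(i), each step of $\delta_j$ comes from exactly one step of $\gamma_j$ and one of $\gamma_{j+1}$. Link these two steps.

The links arrange the steps of the $\gamma_j$ into *chains*. A chain begins with an $\alpha$-degenerate step and ends with an $\omega$-degenerate one. If its steps lie over $(e_i,e_i'),\dots,(e_k,e_k')$, then $e_i\cdots e_k$ and $e_i'\cdots e_k'$ are directed paths of $\Gamma$ with the same endpoints. The ends of these steps form two Cayley paths with the corresponding labels, which we call the *sides* of the chain.

Assume $u\ne v$. The first step of the lowest nontrivial $\gamma_i$ begins a chain. Among the chains beginning with the first step of some $\gamma_i$, choose the one with $i$ maximal. All its steps are first steps. Indeed, suppose that its step in $\gamma_j$ is first and its step in $\gamma_{j+1}$ is not. Their common image is the first step of $\delta_j$. So the first step of $\gamma_{j+1}$ is $\alpha$-degenerate and begins a chain, contrary to maximality.

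One side of this chain is therefore a subpath of $u$. Replacing it by the other side removes this chain and leaves the others unchanged. We conclude by induction on the number of chains. ∎

The proof shows a little more: *each side of each chain lies on a directed path with the same endpoints as $u$.*

Let $\pi=e_1\cdots e_n$ be a directed path of $\Gamma$ from $R$ to $R'$, and let $u$ be a Cayley path with the same label. Let $c_j$ be the white neighbour of the $j$th edge of $u$ along $e_j$. Let $K_j$ be the white neighbour of the $j$th vertex of $u$ along the $j$th region of $\pi$. Then $\alpha(c_j)=K_{j-1}$ and $\omega(c_j)=K_j$. We call $(K_0,c_1,\dots,c_n,K_n)$ the *frame*. It is a lift of a geodesic of the Seifert tree, so it depends only on $K_0$ and $R'$.

**Proposition 2.4.** *Two directed paths of $\Gamma$ with the same endpoints have equal labels in $W_D$ if and only if they are related by flips. The monoid $W_D$ embeds in $G$ if and only if $D$ is flip-connected.*

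*Proof.* Flips preserve the label in $W_D$. For the converse, fix $\pi$, $u$ and their frame, and let $v$ be any directed Cayley path with the same endpoints as $u$. The geodesic from $c_j$ to the $j$th edge of $v$ begins with an edge over some segment $e_j(v)$. Similarly, the geodesic from $K_j$ to the $j$th vertex of $v$ determines a region $R_j(v)$. By Lemma 2.2(ii), $e_j(v)$ goes from $R_{j-1}(v)$ to $R_j(v)$. So these segments form a directed path from $R$ to $R'$, the *projection* of $v$. If $v$ carries the label of a directed path $\pi'$ from $R$ to $R'$, then its projection is $\pi'$, since the frames agree.

Now apply a Wirtinger relation to the edges $j,j+1$ of $v$. The two sides of the relation have a common frame, with white vertices $c,c'$ in the sheets of $c_j,c_{j+1}$ and with $\omega(c)=\alpha(c')$. By injectivity on white vertices, $c=c_j$ holds if and only if $c'=c_{j+1}$ does. If both hold, the projection undergoes a flip. If neither holds, the old and new edges lie in the same branches at $c_j$ and at $c_{j+1}$, and the projection is unchanged. This proves the first assertion.

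Paths of $\Gamma$ with the same endpoints have equal labels in $G$. So an embedding forces flip-connectedness. The converse is Lemma 2.3. ∎

**Proposition 2.5.** *Assume that $D$ is flip-connected. Then $W_D$ has conditional right lcms if and only if any two regions with a common lower bound and a common upper bound have a least upper bound.*

*Proof.* Assume that lcms exist. Let $R\preceq R_1,R_2$, where $R_1,R_2$ have a common upper bound. Let $g_i$ be the label of a path from $R$ to $R_i$, and let $m$ be the right lcm of $g_1,g_2$, of length $k$.

For a common upper bound $R'$, take the frame of a path from $R$ to $R'$, lifted at $1$. Its label is a right multiple of $m$. Projecting Cayley paths through $g_i$ and $m$ gives a region $J$ with $R_1,R_2\preceq J\preceq R'$. This region depends only on $m$ and $K_k$. Now $K_k$ does not depend on $R'$. Indeed, the first $k$ sheets are those between $1$ and $m$, and $c_j$ is the only white vertex of its sheet with $\alpha(c_j)=K_{j-1}$. So $J$ is the least upper bound.

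Conversely, assume the condition on regions. For a finite set $S\subset W_D$, let $U_n(S)$ be the set of its common right multiples of length at most $n$. Call this set *principal* if it is empty or has a least element for left division. We show by induction on $n$ that it is always principal, the case $n=0$ being clear. It suffices to treat pairs. Since $W_D$ is cancellative, the induction hypothesis gives:

($*$) $U_n(S)$ is principal whenever one generator left-divides all elements of $S$.

First let $x,y$ be distinct generators with a common right multiple. The edges $x,y$ leaving $1$ then lie in one sheet. The geodesic between them consists of $\alpha$-degenerate steps, through edges $x=x_0,\dots,x_k=y$ leaving $1$. Let its $i$th step lie over $(e_i,e_i')$.

For any equality $xg=yh$, this step begins a chain in Lemma 2.3. So $t(e_i)$ and $t(e_i')$ have a common upper bound $R'$ such that the label of a path from $s(e_i)$ to $R'$ left-divides $xg$. Let $m_i$ be the label of a path from $s(e_i)$ to their least upper bound. Then $m_i$ left-divides $xg$, and it is a right multiple of $x_{i-1}$ and $x_i$. Hence
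$$U_n(x,y)=U_n(m_1,\dots,m_k).$$
If $U_n(m_1,\dots,m_i)$ has a least element $m$, then $x_i$ left-divides both $m$ and $m_{i+1}$. Repeated use of ($*$) therefore shows that $U_n(x,y)$ is principal.

Finally, let $g,h$ begin with the generators $x,y$, and assume $U_n(g,h)\neq\emptyset$. Let $m$ be the least element of $U_n(x,y)$. By ($*$), $U_n(g,m)$ has a least element $g'$. Then $U_n(g,h)=U_n(g',h)$, and this is principal by ($*$), as $y$ left-divides $g'$ and $h$.

The induction is complete. For large $n$, the least element of $U_n(g,h)$ does not depend on $n$, and it is the required lcm. ∎

## 3. Garside Wirtinger monoids come from wound braids

For a closed braid, the poset of regions has a least element, the *bottom*, and a greatest element, the *top*. The next lemma is verified in the Appendix.

**Lemma 3.1.** *Let $D$ be the closure of a braid word $w$ involving every generator.*

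*(i) Any two directed paths from a region to the top are related by flips.*

*(ii) $D$ is flip-connected if and only if $w$ is $1$-wound.*

*(iii) $D$ is flip-connected and its regions form a lattice if and only if $w$ is $2$-wound.*

**Proposition 3.2.** *Let $D$ be the closure of a homogeneous braid word $w$. Then $W_D$ is cancellative if and only if it embeds in $G$, if and only if $w$ is $1$-wound. It is cancellative with conditional left and right lcms if and only if $w$ is $2$-wound.*

*Proof.* If $D$ is not flip-connected, two paths with the same endpoints have different labels in $W_D$. By Lemma 3.1(i), these labels become equal when both paths are prolonged to the top in the same way. So $W_D$ is not cancellative. Everything else follows from Propositions 2.4 and 2.5, the left-hand version of the latter, and Lemma 3.1. ∎

**Proposition 3.3.** *If $W_D$ is Garside, then conditions (i) and (ii) of the theorem hold.*

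*Proof.* Consider Adjan's left graph. Its vertices are the arcs, and each crossing joins the first letters of the two sides of its relation. Any two generators have a common right multiple, so this graph is connected. Hence $D$ is connected too.

There are at least as many arcs as crossings, so the left graph has first Betti number at most $1$. If a region has no incoming edge in $\Gamma$, each of its corners is the source corner of a crossing. These crossings form a nonzero cycle mod $2$ in the left graph, and different regions give cycles with disjoint edge sets. So at most one region has no incoming edge. Symmetrically, at most one has no outgoing edge.

A leaf of the Seifert tree contains no crossing, so it is a region of one of these two kinds. The Seifert tree is therefore a path. Each of its annular domains contains a crossing, which forces the two boundary circles to be coherently oriented. Thus $D$ is a closed braid involving every generator.

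Suppose that this braid is not homogeneous. Form a graph $T$ on the regions other than the top, in which each crossing joins the sources of its two overpassing segments. An ascending crossing joins its front to its source, and a descending one joins its back to its source. In an annulus of constant sign, every region has exactly one downward edge.

In the highest annulus with both signs, some descending crossing is followed by an ascending one. The region between them has no downward edge. It cannot be joined to the bottom in $T$, since a non-backtracking path from it can only go up. Now assign to each segment the component of $T$ containing its source. This function is not constant, yet it is constant on arcs and along edges of the left graph. This contradicts the connectedness of the left graph.

So the braid is homogeneous, and it is $2$-wound by Proposition 3.2. Finally, a central positive power of $\Delta$ is divisible by every generator, so it links every component positively. ∎

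**Proposition 3.4.** *If conditions (i) and (ii) of the theorem hold, then $W_D$ is Garside.*

*Proof.* By Proposition 3.2, $W=W_D$ is a submonoid of $G$ with conditional lcms. Let $z$ be the central element in (ii). It suffices to show
$$G=\bigcup_{k\ge0}z^{-k}W,\qquad\text{with } z^k\in W\text{ for some }k>0. \tag{3.1}$$
Indeed, any finitely many elements of $W$ then divide a common power of $z$ on both sides. So lcms always exist, and a suitable power of $z$ serves as $\Delta$.

*The levels.* As the braid is homogeneous, the graph $T$ of the previous proof is connected. Segments with the same source lie on the same circle. So all Cayley edges leaving a given vertex are joined by $\alpha$-degenerate steps, and they lie in one sheet. Moreover, all regions of an annulus are sources of segments of one circle. It follows that each level has only one sheet above it, and likewise only one below it.

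The black vertex sets of the levels are therefore the fibres of $\chi$. In particular, $F=\ker\chi\cong\pi_1(B)$ is free of rank $\sum_K(n_K-1)$, where $n_K$ is the number of regions in the domain $K$.

Call a set of black vertices *convex* if it contains the black vertices of the geodesic between any two of its points. The set $W_N$ of elements of length $N$ is convex. This follows by induction from Lemma 2.2(i). The geodesic between the last edges of two positive paths of length $N$ from $1$ has all its black vertices starting in $W_{N-1}$, hence ending in $W_N$.

*A power of $z$ is positive.* If $F$ has rank at most $1$, then $G$ is abelian, because its abelianization is torsion-free. In that case $z\in W$ by (ii).

Otherwise, choose $k$ so that $N=\chi(z^k)$ is at least the number of strands. The set $C=z^{-k}W_N\subset F$ is convex. Suppose $1\notin C$. Then $C$ lies in a single branch at $1$, beginning with the edge over some region $R_0$. By translation, $vC$ lies in the branch over $R_0$ at $v$, for every $v\in F$.

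Take a white vertex $\tilde K$ of this level, over a domain $K$. Let $v_R$ be its black neighbour along the region $R$. Follow a directed path from each $R$ to the top. The frames of these paths agree, and a lift of the top domain has only one black neighbour. So the sets $v_RW_N$ have a common point, and so do the sets $v_RC$. For all $R$ but one, the geodesic from $v_R$ to this point passes through $\tilde K$, which forces $R=R_0$. As this holds for every $K$, we get $\sum_K(n_K-1)\le1$, a contradiction. Thus $z^k\in W$, and we replace $z$ by this power.

*The translates of $W$ exhaust $G$.* Let $V=\bigcup_k z^{-k}W$. This union is increasing, so $V$ meets each level in a nonempty convex set. Suppose that $g\notin V$. Write $z=x_1\cdots x_m$ as a positive word. Let $(w_j)$, with $\chi(w_j)=j$, be the directed line through $g$ that repeats this word. It is invariant under $z$, and it avoids $V$ because $V=Vz$ and $VW\subset V$. Put
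$$U=\{v\in G:\ \text{the geodesic from } v \text{ to } w_{\chi(v)} \text{ meets } V\}.$$
Then $1\in U$, $g\notin U$ and $Uz=U$.

We also have $Ux\subset U$ for each generator $x$. Indeed, for $v\in U$, join the edge from $v$ to $vx$ to the edge of the line in the same sheet. By Lemma 2.2(i), some Cayley edge on this geodesic starts in $V$. Its terminal vertex is in $V$ and lies between $vx$ and $w_{\chi(v)+1}$. From $U=Uz\subset Ux_m\subset U$ we deduce $Ux_m=U$.

Fix a level $j$. By convexity, all geodesics from $w_j$ to $V$ enter $V$ from one and the same white vertex. So, in this level, $U$ consists of the black vertices of certain branches at that vertex. Levels are locally finite. Hence, for $f\in F$, the sets $U$ and $Uf$ differ by finitely many elements in each level. Since $F$ and $x_m$ generate $G$, the integer
$$\psi(h)=\big|(U\setminus Uh)/\langle z\rangle\big|-\big|(Uh\setminus U)/\langle z\rangle\big|$$
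is defined for every $h\in G$. Such relative cardinalities are additive and invariant under right translation, so $\psi$ is a homomorphism.

Now $\psi$ is nonnegative on the generators and $\psi(z)=0$. In homology, $z$ is a combination of the meridians of all components with positive coefficients. So $\psi$ vanishes on every generator $x$, which means $Ux=U$. Then $U=G$, contrary to $g\notin U$. This proves (3.1). ∎

Propositions 3.3 and 3.4 together give the theorem.

## 4. Which torus links have a Garside Wirtinger monoid?

Orient torus links coherently, as closures of the braids $(\sigma_1\cdots\sigma_{p-1})^q$. A suitably oriented regular Seifert fibre is central and links every component positively. For the unknot, a meridian will do. So condition (ii) holds, and *a diagram of a torus link with at least one crossing has a Garside Wirtinger monoid exactly when it is the closure of a $2$-wound homogeneous word.*

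**Corollary 4.1.** *Let $p\ge2$ and $q\ge1$. The monoid $W_{p,q}$ embeds in a group if and only if $q\ge p-1$. It is Garside if and only if $q\ge2p-3$.*

*Proof.* For $p=2$ there is no condition. For $p\ge3$, the index sequence consists of $q$ blocks $1\,2\cdots(p-1)$. Reading $Z^k1$ greedily requires $k(p-2)+1$ blocks. ∎

This agrees with all the examples of [13]. In particular it recovers the embedding of $W_{3,2}$, which settled there a question of Han and Ko [12]. When the standard diagram fails, another one is available.

**Proposition 4.2.** *Let $\beta$ be the product of the full twist and a positive braid. Then $\beta$ is represented by a $2$-wound positive word.*

*Proof.* We may assume $p\ge3$. Put $\zeta=\sigma_1\cdots\sigma_{p-1}\sigma_{p-2}\cdots\sigma_2$. The full twist equals
$$\zeta^3\,(\sigma_3\cdots\sigma_{p-2})^{p-3},$$
where the second factor is empty for $p\le4$. This is clear for $p=3$. For $p=4$, $\zeta$ is conjugate to $\sigma_1\sigma_2\sigma_3\sigma_1$, whose cube is the full twist. For larger $p$, replace the third strand of the case $p=4$ by $p-3$ parallel strands, and add their own full twist.

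So $\beta$ has a positive word whose cyclic index sequence contains three disjoint copies of $Z$. Only the first letter of $Z$ is a $1$. Hence cutting the cycle just before a letter $1$ leaves all three copies intact, and the resulting sequence contains $Z^21$. ∎

The word $\zeta^3$ was suggested by a theorem of Björner, Edelman and Ziegler [3]: the regions of an arrangement of great circles form a lattice when the base region is a triangle.

**Corollary 4.3.** *The closure of any positive braid containing a full twist has a diagram whose Wirtinger monoid embeds in the link group and has conditional lcms. Every torus link has a diagram whose Wirtinger monoid is Garside, and hence provides an explicit biautomatic structure.*

*Proof.* The first assertion follows from Propositions 3.2 and 4.2. For the second, the unknot is the closure of $\sigma_1$. Any other torus link is, up to mirror image, of type $(p,q)$ with $2\le p\le q$, and then its braid contains the full twist. ∎

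**Example 4.4.** The monoid $W_{5,6}$ is not Garside. The closure of
$$(\sigma_1\sigma_2\sigma_3\sigma_4\sigma_3\sigma_2)^3\,\sigma_3^2\,\sigma_1\sigma_2\sigma_3\sigma_4$$
is another diagram of the same knot with the same number of crossings, and its Wirtinger monoid is Garside.

Condition (b) was used only in Lemma 2.1. Removing it would cover all positive diagrams.

**Question.** *Does Proposition 2.4 hold for every diagram satisfying (a)?*

## Appendix

We prove Lemma 3.1. Let $w$ have $n$ letters and $p$ strands. Repeat its index sequence periodically at the integer points of $\mathbb R$, and let $\tau$ be the translation by $n$.

For $1\le i\le p-1$, the *regions of rank $i$* are the open intervals between consecutive occurrences of $i$. In ranks $0$ and $p$ there is a single region, $\mathbb R$, which we call *extreme*. Join regions of consecutive ranks when they overlap. The quotient of this graph by $\tau$ is $\Gamma$. A letter $i$ at position $\theta$ is a crossing, whose source and sink are the regions of ranks $i-1$ and $i+1$ containing $\theta$. We need two facts about the unrolled graph.

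*Directed paths with the same endpoints are related by flips.* Taking the leftmost region in each rank turns two such paths into a third. So it suffices to move a path $(R_i)$ to a path $(L_i)$ lying weakly to its left. Among the $i$ with $R_i\ne L_i$, choose the one for which the left endpoint $\theta$ of $R_i$ is largest. Each of $R_{i\pm1}$ has points to the right of $\theta$, as it meets $R_i$. Each also has points to the left of $\theta$, either by maximality or because it equals $L_{i\pm1}$ and meets $L_i$. So a flip at $\theta$ moves $R_i$ one place to the left, and we iterate.

*Any two regions have a least upper bound.* The regions of rank $j<p$ above a non-extreme region fill an interval $(l_j,r_j)$. Here $r_{j+1}$ is the first occurrence of $j+1$ after $r_j$, and $l_{j+1}$ is the last one before $l_j$. These rules are monotone, so for two regions the pair $(\max l_j,\min r_j)$ obeys the same rules. In the first rank with $\max l_j<\min r_j$, this pair bounds a single region. That region is the least upper bound. If there is no such rank, the least upper bound is the top.

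Two paths of $\Gamma$ with the same endpoints, at least one of them extreme, have lifts with the same endpoints. They are thus related by flips. This gives (i), and it settles (ii) and (iii) for $p=2$.

Assume $p\ge3$. Name each region of rank $1$ by its right endpoint $\theta$. Let $\varphi(\theta)>\theta$ be the position where the greedy reading of $Z1$ from $\theta$ ends. The map $\varphi$ is nondecreasing, and $w$ is $k$-wound exactly when $\varphi^k(\theta)<\theta+n$ for all $\theta$. Apply the rule for $r_j$ up to rank $p-1$, and then the symmetric rule down to rank $1$. This gives:

($**$) Regions $\theta\le\theta'$ of rank $1$ have a common upper bound other than the top if and only if $\theta'\le\varphi(\theta)$.

Flips of a path between non-extreme regions preserve the endpoints of its lift. So $D$ fails to be flip-connected exactly when some non-extreme region lies above two distinct translates of a non-extreme region. The latter region may be taken of rank $1$. By ($**$), this happens exactly when $\varphi(\theta)\ge\theta+n$ for some $\theta$, which proves (ii).

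Assume that $w$ is $2$-wound, and so also $1$-wound. Let $R,R'$ be non-extreme. At most one translate of $R'$ has a common upper bound with $R$ other than the top. Otherwise, descending to rank $1$, we would find $\theta,\theta'$ with $\theta\le\varphi(\theta')$ and $\theta'+n\le\varphi(\theta)$, whence $\varphi^2(\theta')\ge\theta'+n$. If such a translate exists, its least upper bound with $R$ projects to a least upper bound in $\Gamma$. If not, the top is the least upper bound. The finite poset of regions thus has joins and a bottom, so it is a lattice.

Conversely, assume that $w$ is $1$-wound but that $\varphi^2(\theta)\ge\theta+n$ for some $\theta$. Put $a=\varphi(\theta)$, so that $\theta<a<\theta+n\le\varphi(a)$. By ($**$), the least upper bounds $J=a\vee\theta$ and $J'=a\vee(\theta+n)$ are non-extreme. Suppose that the images of $a$ and $\theta$ have a least upper bound in $\Gamma$, and lift it to a region $M\succeq a$. By flip-connectedness, a non-extreme region has at most one lift above $a$, so $M\preceq J$ and $M\preceq J'$. Also $M$ lies above $\theta+kn$ for some $k$. Flip-connectedness gives $k=0$ when applied below $J$, and $k=1$ when applied below $J'$. This contradiction proves (iii). ∎

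## References

[1] S. I. Adjan, *Defining relations and algorithmic problems for groups and semigroups*, Proc. Steklov Inst. Math. **85** (1966).

[2] M. Bestvina & N. Brady, *Morse theory and finiteness properties of groups*, Invent. Math. **129** (1997) 445–470.

[3] A. Björner, P. H. Edelman & G. M. Ziegler, *Hyperplane arrangements with a lattice of regions*, Discrete Comput. Geom. **5** (1990) 263–288.

[4] P. R. Cromwell, *Homogeneous links*, J. London Math. Soc. **39** (1989) 535–552.

[5] P. Dehornoy, *Groupes de Garside*, Ann. Sci. École Norm. Sup. **35** (2002) 267–306.

[6] P. Dehornoy & L. Paris, *Gaussian groups and Garside groups, two generalisations of Artin groups*, Proc. London Math. Soc. **79** (1999) 569–604.

[7] P. Dehornoy & F. Wehrung, *Multifraction reduction III: the case of interval monoids*, J. Comb. Algebra **1** (2017) 341–370.

[8] D. B. A. Epstein et al., *Word Processing in Groups*, Jones & Bartlett (1992).

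[9] T. Gobet, *On torus knot groups and a submonoid of the braid group*, arXiv:2007.10772.

[10] T. Gobet, *A new Garside structure on torus knot groups and some complex braid groups*, arXiv:2209.02291.

[11] I. Haladjian, *Braid groups of J-reflection groups and associated classical and dual Garside structures*, arXiv:2410.18828.

[12] J. W. Han & K. H. Ko, *Positive presentations of the braid groups and the embedding problem*, arXiv:math/0103132.

[13] M. Picantin, *Automatic structures for torus link groups*, arXiv:math/0111079.

[14] J. H. Remmers, *On the geometry of semigroup presentations*, Advances in Math. **36** (1980) 283–296.

[15] P. Scott & C. T. C. Wall, *Topological methods in group theory*, London Math. Soc. Lecture Note Ser. **36** (1979) 137–203.

[16] J. R. Stallings, *Constructions of fibred knots and links*, Proc. Sympos. Pure Math. **32**, Part 2 (1978) 55–60.
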